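\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Listing Even Cycles in Dynamic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin, Vassilevska Williams and Zhou showed how to list $t$ $6$-cycles of an $n$-node undirected graph in $\tilde O(n^2+t)$ time. We show that the quadratic term can be paid one node at a time, for every even length, even when nodes are also deleted. For each fixed $k\ge2$, we give a deterministic data structure that replaces the whole neighborhood of a node in $O(n)$ worst-case time and, after any update, enumerates the $2k$-cycles with $O(1)$ delay. Both bounds are optimal. For $k\ge7$, the update time cannot be improved polynomially by a combinatorial algorithm even for single-edge updates, unless the combinatorial $4$-Clique hypothesis fails.
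\end{abstract}

\section{Introduction}
Finding and listing short cycles is a basic task in graph algorithms, and even cycles have a special place in it. A graph with many edges must contain them \cite{BS74}, so a search can often stop long before it has read the whole graph. We ask whether this advantage survives when the graph keeps changing and all of its cycles are wanted.

Let $G$ be an undirected simple graph with $n$ nodes and $m$ edges, and let $k\ge2$ be a constant. In \emph{$C_{2k}$-listing} we must output $t$ distinct, not necessarily induced, cycles of length $2k$, or all of them if there are fewer. An algorithm \emph{enumerates with delay $\delta$} if it outputs every cycle once and spends at most $\delta$ time before the first output, between consecutive outputs, and after the last. A \emph{node update} deletes all edges at a node $v$ and joins $v$ to a given set of nodes. Inserting or deleting a node or an edge is a special case.

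\paragraph*{Known results on $C_{2k}$-detection and $C_{2k}$-listing.}
A $2k$-cycle can be detected in $O(n^2)$ time \cite{YZ97} and in $O(m^{2k/(k+1)})$ time \cite{DKS17}. For $4$-cycles, both bounds extend to listing with an additive cost of about $t$ \cite{AKLS23,JX23}. Jin, Vassilevska Williams and Zhou \cite{JVZ24} listed $t$ $6$-cycles in $\tilde O(n^2+t)$ time, and asked about longer cycles and about polylogarithmic delay. For sparse graphs, Vassilevska Williams and Westover \cite{VW25} obtained $\tilde O(m^{1.6}+t)$ for $6$-cycles, and Nakos, Ngo and Panayi \cite{NNP26} obtained $\tilde O(m^{(2k^2-k+1)/(k^2+1)}+t)$ for $2k$-cycles. The recent preprint \cite{Price} also addresses listing for general even lengths.

These results concern a static graph. Rerunning such an algorithm after each update takes quadratic time in the worst case. For $k\ge3$, we know of no earlier dynamic listing algorithm with near-linear update time.

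\paragraph*{Our results.}
We prove a fully dynamic version of the theorem of \cite{JVZ24}, for every even length and without logarithmic factors.

\begin{theorem}[Dynamic listing]\label{thm:main}
For every fixed $k\ge2$ there is a deterministic data structure that maintains an $n$-node undirected simple graph, initially without edges, with the following guarantees. Initialization and every node update take $O(n)$ worst-case time. Between any two updates, the $2k$-cycles of the current graph can be enumerated with $O(1)$ delay, and the enumeration can be stopped at any point.
\end{theorem}

The update time is optimal, since one update can change $n-1$ edges. Any graph can be built with $n$ updates. Thus Theorem~\ref{thm:main} contains static listing in $O(n^2+t)$ time, and constant-delay enumeration after $O(n^2)$ preprocessing. We do not claim these static consequences as new.

One might hope that updating a single edge is much cheaper. Dividing $n^2$ by the extremal bound $n^{1+1/k}$ on the number of edges suggests time $n^{1-1/k}$. The next theorem is evidence against this.

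\begin{theorem}[Edge updates]\label{thm:lower}
Let $k\ge7$ and $0<\eps<1$. Suppose that $C_{2k}$-detection can be maintained under single-edge updates, starting from the empty graph, with initialization time $O(n^{2-\eps})$ and amortized update and query time $O(n^{1-\eps})$. Then a $4$-clique in an $N$-node graph can be detected in $O(N^{4-2\eps})$ time.
\end{theorem}

The reduction and our data structure are both combinatorial. The combinatorial $4$-Clique hypothesis says that no combinatorial algorithm detects $4$-cliques in $O(N^{4-\Omega(1)})$ time. Under it, the exponent in Theorem~\ref{thm:main} is optimal among combinatorial algorithms for $k\ge7$, even for edge updates and detection.

The data structure stores a set of cycles in which every node is used $O(n)$ times, so an update destroys few of them. The cycles that are not stored all meet a set of nodes, and there are $\Omega(n)$ stored cycles for each node of this set. A query outputs the stored cycles while it searches for the others. The main difficulty is to search from a node in $O(n)$ amortized time, plus the output. A search may run into a dense part of the graph whose cycles avoid the source, and many sources may run into the same part. We let the searches learn which edges can be skipped, and charge each lesson to a subpath of a stored cycle.

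We do not improve the exponent $2$ for static graphs, which would also improve the detection bound of \cite{YZ97}. Whether this is possible remains open; the 3SUM-based evidence for $4$-cycle listing \cite{JX23} no longer applies after \cite{AV26}. We also do not determine the optimal edge-update time for $k\le6$.

\paragraph*{Further related works.}
Dynamic algorithms are known for counting $4$-cycles \cite{HHH22,AS25} and for detecting cycles of length \emph{at least} $k$ \cite{CCD21}. For detection with amortized bounds, a standard device is to set aside the insertions that violate a property and retry them later \cite{EGIS96}. This alone does not give small delay, as the postponed work can far exceed the number of cycles.

We use several known ideas: representative families of paths \cite{Mon85}, dynamically maintained sunflowers \cite{AMV20,BHRT22}, global rebuilding \cite{Ove83}, and buffering outputs to even out the delay \cite{CK21}. Closing a cycle by walking back and forth between two layers goes back to \cite{BS74,YZ97} and also appears in \cite{JVZ24}. Our extraction of disjoint paths resembles the arguments in \cite{CJL21}. Pruning a path because of what is known about its suffixes is in the spirit of \cite{DI04}.

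\section{Algorithm for Finding Cycles Through a Node}\label{sec:search}

From now on, \emph{cycle} means $2k$-cycle, and all constants may depend on $k$. Paths are simple, and a $j$-path has $j$ edges. A path \emph{avoids} a set $F$ if it has no node in $F$. Concatenation is written by juxtaposition. The nodes are the integers $1,\dots,n$.

We work on a word RAM with $O(\log n)$-bit words. Dictionaries whose keys have $O(1)$ words are stored as tries of degree $n^\eps$ with lazily initialized arrays \cite[Exercise 2.12]{AHU74}, for any fixed $\eps>0$. Each operation takes $O(1)$ worst-case time and reserves $O(n^\eps)$ words.

A \emph{session} starts with a graph $G$, given by doubly linked adjacency lists, and a dictionary $\C$ of cycles of $G$. During the session, nodes may be deleted from $G$, but nothing is inserted. Cycles may be added to $\C$. They are never removed, even if one of their nodes is deleted.

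\begin{lemma}\label{lem:search}
There is a deterministic algorithm that supports, during a session, node deletions and calls $\textsc{Search}(v,b)$, where $v$ is an undeleted node and $b\ge n$ is a \emph{budget}. A search does not modify $G$. It adds to $\C$ at most $c_0b$ cycles of the current graph, for a constant $c_0$, and returns one of three answers:
\begin{itemize}
\item \textsc{Done}, in which case $\C$ contains all cycles through $v$ in the current graph;
\item \textsc{Full}, in which case $\C$ contains at least $b$ cycles through $v$;
\item \textsc{Retry}.
\end{itemize}
At every moment of the session:
\begin{enumerate}
\item[(a)] the searches that have returned \textsc{Retry} have total budget $O(|\C|)$;
\item[(b)] the time used is $O(dn+W)$, where $d$ is the number of deletions and $W$ is the total budget of the searches started so far.
\end{enumerate}
\end{lemma}

Section~\ref{sec:dynamic} derives Theorem~\ref{thm:main} from this lemma. To prove the lemma, we first set up tables that persist throughout the session. A search then explores paths from $v$ (Stage I). If this fits in the budget, it reports cycles (Stage II). Otherwise it either finds many cycles through $v$ or improves the tables (Stage III).

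\subsection{The Tables}
A \emph{sunflower} is a family of distinct sets whose pairwise intersections all equal one set, its \emph{core}. By the sunflower lemma \cite{ER60}, any family of more than $r!(p-1)^r$ sets of size $r$ contains a sunflower with $p$ members.

Put $q=2k+1$. The \emph{masks} of a family $\A$ of node sets are the members of $\A$ and the cores of the $q$-member sunflowers in $\A$. We say that $\A$ \emph{covers} a set $S$ if $S$ contains a mask of $\A$.

\begin{lemma}\label{lem:cover}
(i) If $\A$ covers $S$, then every set $F$ with $|F|\le2k$ and $F\cap S=\varnothing$ is disjoint from some member of $\A$.
(ii) There is a constant $M$ such that every sequence of sets of size at most $2k$, none covered by the family of its predecessors, has length at most $M$.
\end{lemma}
\begin{proof}
(i) The set $F$ misses a mask. If this mask is the core of a sunflower, then $F$ meets at most $2k<q$ members of that sunflower. (ii) The sets are distinct, so a long sequence contains a sunflower with $q+1$ members. The last of them contains the core of the other $q$.
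\end{proof}

A \emph{filter} is a collection of items, each with its own family $\A$, initially empty. Items can be inserted and deleted. To \emph{reset} an item is to empty its family. To \emph{teach} it a set $S$ of at most $2k$ nodes is to add $S$ to its family, unless $S$ is already covered. The teaching is \emph{effective} if $S$ is added, which happens at most $M$ times between resets. A \emph{scan with $S$}, where $|S|\le2k$, returns the items whose families do not cover $S$.

\begin{lemma}\label{lem:filter}
A filter can be implemented so that scans have $O(1)$ delay and all other operations take $O(1)$ time.
\end{lemma}
\begin{proof}
Label each item with the set of its masks. Labels have size at most a constant $a$. A scan with $S$ must return the items whose labels are disjoint from the power set $2^S$, which has at most $f=4^k$ elements.

We keep a dictionary of \emph{records}, each a distinct set of at most $a$ masks. A record $X$ owns a list of the items labeled $X$ and a list of \emph{groups}. Such a group is a sunflower with core $X$, consisting of $f+1$ records of equal size. Every record is a member of at most one group, and is \emph{free} if it is in none. We maintain that every record owns an item or a group, and that at most $r!f^r$ records of size $r$ are free.

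An operation inserts, removes or moves one item, possibly creating a record. We then restore the invariants for $r=a,a-1,\dots,0$. First discard the records of size $r$ that own nothing, dissolving any groups of which they are members. Then, while too many records of size $r$ are free, form a group from them by the sunflower lemma, creating its core as a record if necessary. Each change at size $r$ causes $O(1)$ changes at smaller sizes, so this takes $O(1)$ time.

To scan, run a depth-first search from the $O(1)$ free records, descending from cores to members and entering only records disjoint from $2^S$. It reaches all such records, because a core is a subset of its members. If a core is disjoint from $2^S$, then so is some member of each group it owns. Hence every branch entered leads to an item within $a$ steps.
\end{proof}

We use two tables of filters, each filter being created when it is first needed.
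\begin{itemize}
\item The \emph{forward filter} $N^\ell_{w,x}$, for $1\le\ell<k$, has the neighbors $y$ of $x$ as its items. Item $y$ also stores some \emph{detours}. These are $\ell$-paths from $w$ to $y$ in the current graph whose penultimate node is smaller than $x$. We maintain:
\begin{enumerate}
\item[(I1)] For every set $S$ in the family of $y$, and every $F$ with $|F|\le2k$ that is disjoint from $S\cup\{y\}$, some detour of $y$ avoids $F$.
\end{enumerate}
When a node on one of its detours is deleted, the item is reset and forgets all its detours. Items of filters with $\ell=1$ are never taught.
\item The \emph{backward filter} $B^\ell_{w,y}$, for $2\le\ell\le k$, has as items some nodes $x$ that were adjacent to $y$ at the start of the session. They are never deleted or reset. We maintain:
\begin{enumerate}
\item[(I2)] Every set in the family of $x$ meets every $(\ell-1)$-path from $w$ to $x$ in the current graph.
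\end{enumerate}
Whenever item $y$ of $N^\ell_{w,x}$ is taught, we insert $x$ into $B^\ell_{w,y}$ if it is absent.
\end{itemize}
Node deletions preserve both invariants.

Forward filters are filled lazily. The filter $N^\ell_{w,x}$ physically holds only an initial segment of the adjacency list of $x$. Its items are linked in that order, so the end of the segment is known even after deletions. A scan first goes through the items held, and then continues along the adjacency list, inserting each new item as it returns it. Every node keeps pointers to the forward items and detours in which it occurs, so they can be found when it is deleted.

\subsection{Stage I: Compute Representative Paths}
Consider a call $\textsc{Search}(v,b)$. Put $R=\gamma b$, where the constant $\gamma$ is fixed in Stage III. For $j=1,\dots,k$ and every node $y$, we compute a set $K_j(y)$ of $j$-paths from $v$ to $y$, called \emph{kept} paths. At level $j=1$ we keep all edges at $v$.

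At level $j\ge2$, take the kept $(j-1)$-paths $\pi=(u_0,\dots,u_{j-1})$ one at a time, where $u_0=v$ and $x=u_{j-1}$. For every $i=1,\dots,j-1$, start a scan of
\[
N^{j-i}_{u_i,x}\quad\text{with}\quad\{u_i,\dots,u_{j-1}\},
\]
ignoring items that lie on $\pi$. In each \emph{round}, take one more item from each of these scans. Stop as soon as one scan has no item left, and discard that incomplete round.

Every node $y$ obtained in a complete round gives a \emph{candidate} $\pi y$. We insert $x$ into $B^j_{v,y}$ if it is absent. We add $\pi y$ to $K_j(y)$ unless its node set is covered by the node sets of the paths already there. Thus $|K_j(y)|\le M$, and every nontrivial proper prefix of a candidate is kept.

If the number of complete rounds at some level, summed over all $\pi$, reaches $R$, the search \emph{overflows} and goes to Stage III at once. Otherwise it goes to Stage II after level $k$. In both cases Stage I takes $O(n+R)=O(b)$ time. The next two lemmas assume that there is no overflow.

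\begin{lemma}\label{lem:skip}
Let $2\le j\le k$ and $\pi=(u_0,\dots,u_{j-1})\in K_{j-1}(x)$. Let $y\notin\pi$ be a neighbor of $x$ such that $\pi y$ is not a candidate. Then there is $1\le i\le j-2$ such that $x$ is an item of $B^{j-i}_{u_i,y}$ and the following holds. If $\pi y$ avoids a set $F$ with $|F|\le2k-j$, then so does some $j$-path from $v$ to $y$ that begins with $u_0,\dots,u_i$ and has penultimate node smaller than $x$.
\end{lemma}
\begin{proof}
Let $N^{j-i}_{u_i,x}$ be a filter whose scan was exhausted. It did not return $y$, so the family of $y$ covers $S=\{u_i,\dots,u_{j-1}\}$. In particular $y$ has been taught, so $j-i\ge2$ and $x$ is in $B^{j-i}_{u_i,y}$. The set $F'=F\cup\{u_0,\dots,u_{i-1}\}$ has at most $2k$ nodes and is disjoint from $S\cup\{y\}$. By Lemma~\ref{lem:cover}(i) and (I1), some detour avoids $F'$. Prepend $u_0,\dots,u_{i-1}$ to it.
\end{proof}

\begin{lemma}\label{lem:rep}
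Let $1\le j\le k$ and $|F|\le2k-j$. If some $j$-path from $v$ to $y$ avoids $F$, then some path in $K_j(y)$ avoids $F$.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=1$ being clear. Among the paths in question, choose one with the smallest penultimate node $x$. By induction, some $\pi\in K_{j-1}(x)$ avoids $F\cup\{y\}$. By Lemma~\ref{lem:skip} and the choice of $x$, the path $\pi y$ is a candidate. Either it is kept, or Lemma~\ref{lem:cover}(i) gives a kept path avoiding $F$.
\end{proof}

\subsection{Stage II: Report Cycles}
The kept paths tell us where cycles exist. To list them all, we must also recover the edges that Stage I skipped. This is the purpose of the backward filters.

For $1\le j\le k$, a \emph{tail at level $j$} is a path $\beta$ with $2k-j$ nodes that avoids $v$ and ends at a neighbor of $v$. Let $y$ be its first node. A \emph{completion} of $\beta$ is a $j$-path from $v$ to $y$ that meets $\beta$ only in $y$. Together they form a cycle through $v$. A tail is \emph{live} if it has a completion, which Lemma~\ref{lem:rep} lets us test in $O(1)$ time.

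The procedure $\textsc{Extend}(\beta)$ reports the completions of a live tail. If $j=1$, it reports $(v,y)$. Otherwise it starts a queue with the one-node path $(v)$, and does the following for each path $\alpha=(u_0,\dots,u_i)$ that enters the queue.
\begin{enumerate}
\item Put $S=V(\beta)\cup\{u_0,\dots,u_{i-1}\}$, and scan $B^{j-i}_{u_i,y}$ with $S$.
\item For each item $x$ returned, if $x\beta$ is a live tail not yet visited in this call, \emph{visit} it by running $\textsc{Extend}(x\beta)$. Whenever that call reports a path $\pi$, immediately report $\pi y$. Also, for each proper prefix $\alpha'$ of $\pi$, \emph{mark} the pair $(\alpha',x)$, and put $\alpha'$ in the queue unless it has been there before.
\item When the scan is over, teach $S$ to each returned item $x$ for which $(\alpha,x)$ is unmarked.
\end{enumerate}
The queue and the marks are local to the call. We always have $i\le j-2$ and $|S|\le2k$. Nested calls have different first nodes $y$, so no filter changes while it is being scanned.

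\begin{lemma}\label{lem:extend}
$\textsc{Extend}(\beta)$ reports each completion of $\beta$ exactly once and preserves (I2).
\end{lemma}
\begin{proof}
We use induction on $j$. Suppose that step 2 has processed $x$, and that some $(j-i-1)$-path from $u_i$ to $x$ avoids $S$. Appending this path to $\alpha$ gives a completion of the tail $x\beta$. That completion has been reported, so $(\alpha,x)$ is marked. Hence step 3 preserves (I2).

It remains to show that every live tail $x\beta$ is visited. Let $x$ be the smallest counterexample. By Lemma~\ref{lem:rep}, some $\pi=(u_0,\dots,u_{j-1})\in K_{j-1}(x)$ avoids $V(\beta)$. If $\pi y$ is a candidate, put $i=0$. Otherwise take $i$ from Lemma~\ref{lem:skip}, applied with $F=V(\beta)\setminus\{y\}$. In the latter case, some completion of $\beta$ begins with $u_0,\dots,u_i$ and has penultimate node smaller than $x$. It is reported, by the choice of $x$.

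In both cases $\alpha=(u_0,\dots,u_i)$ enters the queue, and $x$ is an item of $B^{j-i}_{u_i,y}$. The path $(u_i,\dots,u_{j-1})$ avoids the set $S$ of step 1. If the family of $x$ covered $S$, then by Lemma~\ref{lem:cover}(i) this path would avoid a member of the family, contradicting (I2). So the scan returns $x$, and $x\beta$ is visited after all.
\end{proof}

For a $k$-path $\pi$ starting at $v$, let $\bar\pi$ be its reversal with $v$ removed; this is a tail at level $k$. Stage II makes two passes. The first extends $\bar\pi_0$ for every kept $k$-path $\pi_0$ whose tail is live. The second extends $\bar\pi$ for every distinct completion $\pi$ reported in the first.

This finds every cycle through $v$. Indeed, split the cycle into two $k$-paths $\pi,\pi'$ from $v$ to some $y$. By Lemma~\ref{lem:rep}, some $\pi_0\in K_k(y)$ avoids the interior of $\pi$. So the first pass reports $\pi$, and the second reports $\pi'$ as a completion of $\bar\pi$. Each cycle is found at most twice per pass, once in each direction.

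We add the cycles found to $\C$. As soon as $b$ distinct cycles have been found, we stop and return \textsc{Full}. Before returning, we carry out step 3 in each interrupted scan, for the items whose step 2 has finished. If both passes end before this happens, we return \textsc{Done}.

\begin{lemma}\label{lem:time}
Stage II takes $O(b)$ time, plus $O(1)$ time per effective teaching in a backward filter.
\end{lemma}
\begin{proof}
Every report is passed to the top of the recursion immediately, so there are $O(b)$ reports over all recursion depths. Every call reports at least once, except possibly the at most $k$ interrupted ones. Each report creates at most $k$ queue entries and marks. Within a call, each pair $(\alpha,x)$ arises from a scan at most once. If it is marked, we charge it to its mark. If not, it leads to a teaching, which is effective because the scan returned $x$. At most $k$ further items are interrupted during step 2.
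\end{proof}

\subsection{Stage III: Learn from an Overflow}
Suppose that Stage I overflows at level $j$. A path $\pi$ with $r(\pi)$ complete rounds has between $r(\pi)$ and $kr(\pi)$ candidates, and $\sum_\pi r(\pi)=R$. Put $Q=8kq$. A \emph{bundle with split level $i$}, where $0\le i\le j-2$, is a set of $Q$ candidates such that:
\begin{itemize}
\item they have the same endpoint and the same prefix $(u_0,\dots,u_i)$;
\item their sets of nodes at positions $i+1,\dots,j-1$ are pairwise disjoint.
\end{itemize}

\begin{lemma}\label{lem:bundle}
Any $D=2(Qk^2M)^k$ candidates with the same endpoint contain a bundle.
\end{lemma}
\begin{proof}
Put $D_i=2(Qk^2M)^{j-1-i}$. Let $i\le j-1$ be largest such that some $i$-path $\alpha$ is a prefix of at least $D_i$ of the given candidates. The value $i=0$ qualifies, and $i=j-1$ does not, since the candidates are distinct.

For each $i<i'<j$, at most $M$ kept $i'$-paths end at a given node $z$. Each is a prefix of fewer than $D_{i'}\le D_{i+1}$ of the given candidates. So fewer than $kMD_{i+1}$ of them contain $z$ at a position strictly between $i$ and $j$. Now pick candidates with prefix $\alpha$ greedily. Each pick rules out fewer than $k^2MD_{i+1}=D_i/Q$ candidates, itself included, so we can make $Q$ picks.
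\end{proof}

By this lemma, in $O(R)$ time we can group all but at most $Dn$ candidates into disjoint bundles. The \emph{leaders} of a bundle are its $q$ members with the smallest penultimate nodes.

Form a bipartite graph $H$. Its left vertices are the pairs $(\pi,i)$, where $\pi$ is a kept $(j-1)$-path and $0\le i\le j-2$. Its right vertices are the bundles. A candidate $\pi y$ in a bundle with split level $i$ is an edge between $(\pi,i)$ and that bundle. Repeatedly remove vertices of $H$ of degree less than $q$. Call a candidate \emph{good} if its edge survives and it is not a leader.

There are at most $kMn$ left vertices and $kR/Q$ bundles. Choose $\gamma=4(D+qkM)$. Since $b\ge n$, the number of candidates that are not good is at most
\begin{equation}\label{eq:good}
Dn+qkMn+2q\cdot kR/Q\le R/2.
\end{equation}

\begin{lemma}\label{lem:close}
Suppose that $(\pi,i)$ survives in $H$, where $\pi=(u_0,\dots,u_{j-1})$ ends at $x$, and that $\ell=j-i<k$. Let $\rho$ be any $\ell$-path that starts at $u_i$, ends at a neighbor of $x$, and avoids $x$. Then a cycle containing the path $\rho x$ can be found in $O(1)$ time.
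\end{lemma}
\begin{proof}
Put $r=k-\ell\ge1$. Starting at $(\pi,i)$, walk for $2r-1$ steps in what remains of $H$. Record the endpoint of each bundle visited and the last node of the path of each left vertex visited. This gives a walk $x,y_1,x_1,y_2,\dots,x_{r-1},y_r$ in $G$.

The edges at a left vertex have distinct endpoints, and the members of a bundle have distinct penultimate nodes. All degrees exceed $2k$. So we can choose each new node to differ from the earlier ones and from the nodes of $\rho$.

All bundles visited have split level $i$ and prefix $(u_0,\dots,u_i)$. In the last bundle, choose a member whose nodes at positions $i+1,\dots,j-1$ are all unused. This is possible because these sets are pairwise disjoint. Follow that member backwards from $y_r$ to $u_i$. The resulting cycle has length $\ell+1+(2r-1)+\ell=2k$.
\end{proof}

\paragraph*{Case 1: at least $R/4$ good candidates have split level $0$.}
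For each such candidate $\pi y$, with penultimate node $x$, take a leader $\rho$ of its bundle. If $j=k$, then $\rho$ and $\pi y$ form a cycle. If $j<k$, Lemma~\ref{lem:close} gives a cycle containing $\rho x$. Either way, the cycle passes through $v$ and, read from $v$ in one of its two directions, has $y$ and $x$ at positions $j$ and $j+1$. At most $M$ candidates share the pair $(x,y)$. So we obtain at least $R/(8M)\ge b$ distinct cycles through $v$. We add them to $\C$ and return \textsc{Full}.

\paragraph*{Case 2: fewer than $R/4$ good candidates have split level $0$.}
Call a candidate \emph{deep} if it is good and its split level is positive. By \eqref{eq:good}, at most $3R/4$ candidates are not deep.

Consider a path $\pi=(u_0,\dots,u_{j-1})$, ending at $x$, that has a deep candidate. Let $h$ be the \emph{smallest} split level among its deep candidates, and put
\[
w=u_h,\qquad \ell=j-h,\qquad S=\{u_h,\dots,u_{j-1}\}.
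\]
Then $2\le\ell<k$, and $(\pi,h)$ survives in $H$. Stage I scanned $N^\ell_{w,x}$ with $S$. For each item $y$ that this scan returned in a complete round and for which $\pi y$ is deep, we teach $S$ to $y$. If the teaching is effective, we do two more things.
\begin{enumerate}
\item Take the $q$ leaders of the bundle of $\pi y$, and store their parts from position $h$ onward as detours of $y$.
\item For each of these detours $\rho$, add to $\C$ a cycle containing $\rho x$, using Lemma~\ref{lem:close} at $(\pi,h)$.
\end{enumerate}
After doing this for all $\pi$, we return \textsc{Retry}.

To see that this is valid, note that the bundle of $\pi y$ has split level at least $h$. So the $q$ new paths start at $w$ and are pairwise disjoint outside $S\cup\{y\}$, which gives (I1). Since $\pi y$ belongs to the bundle and is not a leader, they avoid $x$ and have penultimate nodes smaller than $x$. Thus they are detours, and Lemma~\ref{lem:close} applies.

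\begin{lemma}\label{lem:progress}
A search that returns \textsc{Retry} makes at least $b$ effective teachings in forward filters.
\end{lemma}
\begin{proof}
For each $\pi$, select the $r(\pi)$ candidates returned by the scan used above. If $\pi$ has no deep candidate, select any $r(\pi)$ of its candidates. This selects $R$ distinct candidates. At least $R/4$ of them are deep, and each of these causes a teaching. At most $M$ teachings go to the same item, since an item determines $x$ and $y$. The first teaching of each item is effective, because a scan with the same set $S$ returned it. So at least $R/(4M)\ge b$ teachings are effective.
\end{proof}

In both cases Stage III takes $O(b)$ time and adds $O(b)$ cycles.

\subsection{Bounding the Total Time}
We now finish the proof of Lemma~\ref{lem:search}.

For (a), it suffices to consider the moments between operations. Divide the life of each forward item into \emph{epochs}, separated by its resets. An epoch contains at most $M$ effective teachings. For each epoch with at least one, choose a detour $\rho$ stored during it. If a node deletion ended the epoch, choose $\rho$ to contain the deleted node. Different epochs of the same item get different detours, because a path through a deleted node is never stored again.

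If the item is $y$ in $N^\ell_{w,x}$, then the path $\rho x$ determines $w,\ell,y$ and $x$. It is also a subpath of a cycle in $\C$. We have therefore mapped these epochs injectively to directed subpaths of cycles in $\C$, of which there are $O(|\C|)$. So the session has made $O(|\C|)$ effective teachings in forward filters, and (a) follows from Lemma~\ref{lem:progress}.

For (b), Stages I and III take $O(b)$ time per search, and thus create $O(W)$ items and detours in total. Each backward item is effectively taught at most $M$ times. By Lemma~\ref{lem:time}, all executions of Stage II take $O(W)$ time together. A deletion takes $O(n)$ time, plus $O(1)$ for each forward item or detour that it removes, which we charge to the creation of that item or detour. \qed

\section{Algorithm for Listing Cycles under Updates}\label{sec:dynamic}
Put $L=c_0+1$. Given a set $\C$ of cycles, the \emph{load} of a node is the number of cycles in $\C$ through it. A \emph{summary} of $G$ is a pair $(\C,P)$, consisting of a set of cycles of $G$ and a set of nodes, such that
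\begin{itemize}
\item every cycle of $G$ outside $\C$ meets $P$, and
\item every load is at most $Ln$.
\end{itemize}
We store $\C$ as a linked list, with a cross-linked list of the cycles through each node. When a node $v$ is updated, we remove the cycles through $v$ from $\C$ and add $v$ to $P$. This takes $O(n)$ time and gives a summary of the new graph. The next lemma restores the balance between $\C$ and $P$, and the one after it shows why this balance is useful.

\begin{lemma}[Repair]\label{lem:repair}
From a summary $(\C,P)$ of $G$, we can compute a summary $(\C',P')$ with $\C'\supseteq\C$ and $n|P'|\le2k|\C'|$ in $O(|\C|+n|P|+n)$ time.
\end{lemma}
\begin{proof}
Start a session with a copy $\C'$ of $\C$, and let $P'=\varnothing$. At the start and after every search, delete all remaining nodes of load at least $n$ and put them in $P'$. For each $v\in P$ in turn, repeat $\textsc{Search}(v,n)$ as long as $v$ is undeleted. If a search returns \textsc{Done}, delete $v$ if it is still present. At the end, restore the deleted nodes and edges.

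A search adds at most $c_0n$ cycles, all on nodes of load below $n$. So all loads remain at most $Ln$. Every node of $P'$ has load at least $n$, which gives $n|P'|\le2k|\C'|$.

Consider a cycle outside $\C$ that avoids $P'$. It meets $P$, so one of its nodes is eventually deleted. The first such node is not in $P'$. It was therefore deleted after a search from it returned \textsc{Done}, while the cycle was still intact. Hence the cycle is in $\C'$.

Every new cycle meets $P$, so $|\C'|\le|\C|+Ln|P|$ throughout. A search from $v$ that returns \textsc{Done} or \textsc{Full} is the last one from $v$. By Lemma~\ref{lem:search}(a), the total budget is $O(n|P|+|\C'|)$. There are at most $|P|+|P'|$ deletions, so Lemma~\ref{lem:search}(b) gives the time bound.
\end{proof}

\begin{lemma}[Enumeration]\label{lem:enum}
Given a summary with $n|P|\le12k|\C|$, the cycles of $G$ can be enumerated with $O(1)$ delay, without modifying $G$ or the summary.
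\end{lemma}
\begin{proof}
If $P$ is empty, output $\C$. Otherwise run a session without deletions, on a private copy $\C'$ of $\C$. For each $v\in P$, start with $b=n$ and repeat $\textsc{Search}(v,b)$ until it returns \textsc{Done}, doubling $b$ after each \textsc{Full}.

Consider any moment of this computation. The searches that have returned \textsc{Retry} have total budget $O(|\C'|)$. The other searches from a node $v$, including one in progress, have distinct budgets among $n,2n,4n,\dots$. The largest is $n$ or is at most twice the current load of $v$. The loads sum to $2k|\C'|$. So the time used, including the copying, is
\[
O(n|P|+|\C'|)\le c\,|\C'|
\]
for a constant $c$, where $\C'$ counts all of $\C$ from the start. In particular the computation terminates, and then $\C'$ contains every cycle.

Output one cycle after every $c$ steps, first those of $\C$ and then the new ones in order of discovery. After $ic$ steps at least $i$ cycles are known, so one is always available. When the session ends, output the rest.
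\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep a foreground and a background copy of the graph and its summary, and queries use the foreground. Initially $\C=P=\varnothing$. The updates are divided into phases. At the start of a phase the two copies agree and satisfy
\begin{equation}\label{eq:phase}
n|P|\le5k|\C|.
\end{equation}
Let $s=|\C|$ at that time, and let $r=\lfloor s/(2Ln)\rfloor$.

If $r=0$, then $s=O(n)$ and $|P|=O(1)$. The phase consists of one update. We apply it to both copies and repair them at once, in $O(n)$ time. This restores \eqref{eq:phase}.

If $r\ge1$, the phase consists of $r$ updates. Each is applied to the foreground immediately and also placed in a queue. Together they remove at most $rLn\le s/2$ cycles. Throughout the phase, the foreground therefore satisfies
\[
n|P|\le5ks+rn\le6ks\le12k|\C|,
\]
so Lemma~\ref{lem:enum} applies.

Meanwhile we repair the background summary and make two copies of the result $(\C',P')$. This takes $O(s)=O(rn)$ time, which we spread over the first $\lceil r/2\rceil$ updates. From the end of that work onward, we apply up to two queued updates per step to the background graph and to both new summaries. The queue is empty by the end of the phase, and each update has cost $O(n)$ worst-case time.

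Since $|\C'|\ge s$, the final summary $(\C'',P'')$ has $|\C''|\ge|\C'|/2$ and
\[
n|P''|\le2k|\C'|+rn\le(2k+\tfrac12)|\C'|\le5k|\C''|.
\]
Its two copies replace the old summaries, and \eqref{eq:phase} holds for the next phase.

Each summary, session and query uses its own memory region, which is discarded in $O(1)$ time. A summary has $O(n^2)$ cycles, so the data structure occupies $O(n^{2+\eps})$ words. A query uses $O(n^\eps)$ further words per step.
\end{proof}

\section{Lower Bound for Edge Updates}
We adapt the reduction from $4$-Clique to dynamic shortest paths of \cite{PVW20}, subdividing edges to exclude unwanted cycles.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose lengths $\ell$ and $\sigma$ by
\[
(\ell,\sigma)=\begin{cases}(2,2)&k\in\{7,9\},\\(3,3)&k\in\{8,10\},\\(\lfloor k/2\rfloor+1,\,1)&k\ge11.\end{cases}
\]
In every case $s=2k-3\ell-2\sigma\ge1$.

Let $\Gamma$ be an $N$-node graph. Create six layers, each a copy of $V(\Gamma)$, and write $u_i$ for the copy of $u$ in layer $i$. For each ordered pair $(u,w)$ of adjacent nodes and each $i\in\{1,3,5\}$, join $u_i$ to $w_{i+1}$ by a private $\ell$-path, called a \emph{link}.

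Take the nodes $a$ of $\Gamma$ in turn. For each neighbor $u$ of $a$, temporarily join $u_2$ to $u_3$ and $u_4$ to $u_5$ by private $\sigma$-paths, called \emph{switches}. Then, for each neighbor $b$ of $a$, join $b_1$ to $b_6$ by a private $s$-path, ask whether there is a $2k$-cycle, and remove this path. The graph has $n=O(N^2)$ nodes, and there are $O(N^2)$ edge updates and queries in total.

A cycle that does not use the $s$-path crosses each gap between consecutive layers an even number of times. For $k\le10$, its length is thus a multiple of $2\ell$, which $2k$ is not. For $k\ge11$, we claim that it uses at least four links, so its length is at least $4\ell>2k$. If it uses no switch, it lies in a subdivision of a simple bipartite graph, and the claim is clear. Otherwise, since the switches are disjoint, it uses links in both gaps next to some switch, at least two in each.

Hence a $2k$-cycle consists of the $s$-path and a path of length $3\ell+2\sigma$ from $b_1$ to $b_6$. The latter crosses each gap exactly once, so it visits $b_1,c_2,c_3,d_4,d_5,b_6$ for some neighbors $c,d$ of $a$. It exists exactly when $\{a,b,c,d\}$ is a clique for some $c,d$. The total time is $O(n^{2-\eps}+N^2n^{1-\eps})=O(N^{4-2\eps})$.
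\end{proof}

\end{document}
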